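\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\title{Coexistence of fractality, small-world behavior, robustness and synchronizability in self-similar scale-free lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far fractality limits the average path length, the robustness and the synchronizability of scale-free networks, for every degree exponent $\gamma>2$ and box dimension $d_B>1$. First, we construct deterministic hierarchical lattices that renormalize exactly onto their earlier generations and obey fractal scaling at all lengths up to the diameter. Second, we prove that such scaling is compatible with the small-world property if and only if $d_B\geq2$. Third, we show that the smallest possible damage caused by an optimal attack on a fraction $p$ of the nodes is $p^{1-1/d_B}$, up to a logarithmic factor. Finally, we find the exact order of the smallest Laplacian eigenratio. A fractal network can have a spectral gap bounded away from zero, as Barab\'asi-Albert networks do, if and only if $d_B\geq2\gamma+1$. The attainable pairs of scaling exponents for the path length and the eigenratio fill an explicit polygon. All results are analytical.
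\end{abstract}

\maketitle

\section{Introduction}

Short paths~\cite{WS}, power-law degrees~\cite{BA} and fractal scaling under box covering~\cite{SHM05} have all been observed in real networks, sometimes in the same one. The first and the third appear to conflict, since the diameter of a fractal is a power of its number of nodes. Fractality has also been linked to resilience against attacks on hubs~\cite{SHM06}.

Zhang, Zhou and Zou~\cite{ZZZ} examined these relations on the diamond hierarchical lattices $H(q,t)$~\cite{BO}. These arise from a single link by replacing, $t$ times over, every link with $q$ parallel paths of length two. They are scale-free with $\gamma=2+\ln2/\ln q$ and fractal with $d_B=\log_2(2q)$, but they are not small worlds. Those authors obtained small-world versions by adding a central node, after which fractal scaling can extend only to logarithmic lengths. They also compared the lattices numerically with Barab\'asi-Albert (BA) networks. The lattices were harder to synchronize, and they suggested that self-similarity is the cause.

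Later work has largely treated fractality and the small-world property as alternatives, in line with the dichotomy of Cs\'anyi and Szendr\H{o}i~\cite{CS}. The $(u,v)$-flowers have one property or the other~\cite{RHA}. Mixed models are fractal below a crossover length and small-world above it~\cite{SHM06,RSM,KY}; see~\cite{ZNM} for a review. Substitution networks with several growth rates are studied in~\cite{LHB}, and the spectral gap of modules attached to a common base in~\cite{GGV}. For a general graph with $N$ nodes, diameter $D$ and largest degree $k_{\max}$, the gap is known to be at most of order $k_{\max}(\ln N/D)^2$~\cite{AM} and at most of order $N/D^3$~\cite[Theorem 5.2]{CLW}.

Can a network be a small world and yet be fractal at every length? Does fractality force poor synchronization? How robust can a fractal be? To make these questions precise, we consider families of connected simple graphs with $N\to\infty$. We write $f\lesssim g$ if $f\leq Cg$ for a constant $C$ depending only on the family, and $f\asymp g$ if this holds in both directions.

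\begin{itemize}
\item A family is \emph{scale-free} if $k_{\max}\asymp N^{1/(\gamma-1)}$ and the fraction of nodes of degree at least $k$ is $P_{\rm cum}(k)\asymp k^{1-\gamma}$ for $1\leq k\leq k_{\max}$.
\item A box of size $\ell$ is a set of nodes at mutual distances less than $\ell$, and $N_B(\ell)$ is the least number of such boxes covering the network. The family is \emph{fractal} of dimension $d=d_B$ if
\begin{equation}\label{fractal}
N_B(\ell)\asymp N\ell^{-d}\qquad\hbox{for all }1\leq\ell\leq D+1 .
\end{equation}
Taking $\ell=D+1$ gives $D\asymp N^{1/d}$.
\item A family $(G_t)$ is \emph{self-similar} if there is $b>1$ with the following property. For all $1\leq j\leq t$, the network $G_t$ has a partition into $\asymp N_B(\ell)$ connected boxes of size $\ell\asymp b^j$ whose contraction is exactly $G_{t-j}$. In particular $\gamma$ and $d$ are invariant under this renormalization.
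\end{itemize}
Let $\bar d$ be the average path length (APL). A \emph{small world} has $\bar d\lesssim\ln N$. Let $s(p)$ be the relative size of the largest cluster after the most damaging removal of at most $pN$ nodes. Let $\lambda_2$ and $\lambda_N$ be the smallest nonzero and the largest Laplacian eigenvalues, and let $R=\lambda_N/\lambda_2$.

\medskip
\noindent\textbf{Main result.} \emph{Fix $\gamma>2$ and $d>1$, and consider fractal scale-free families with these exponents. Put}
\begin{equation}
\sigma_0=\max\left\{0,\frac{2\gamma+1-d}{\gamma d}\right\}.
\end{equation}
\begin{itemize}
\item[(i)] \emph{Small worlds exist if and only if $d\geq2$. For $d<2$ the least possible APL has order $N^{2/d-1}$.}
\item[(ii)] \emph{Every family has $1-s(p)\gtrsim p^{1-1/d}/\ln(1/p)$ for small fixed $p$ and large $N$. Some family has $1-s(p)\lesssim p^{1-1/d}$.}
\item[(iii)] \emph{The least possible eigenratio has order $N^{1/(\gamma-1)+\sigma_0}$. In particular, $\lambda_2\asymp1$ is possible if and only if $d\geq2\gamma+1$.}
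\item[(iv)] \emph{A family with $\bar d=N^{a+o(1)}$ and $R=N^{1/(\gamma-1)+\sigma+o(1)}$ exists if and only if}
\begin{eqnarray}
\max\{0,\,2/d-1\}\leq a\leq 1/d,\label{poly1}\\
\max\{2a,\,\sigma_0,\,4/d-1-a\}\leq\sigma\leq1+a.\label{poly2}
\end{eqnarray}
\end{itemize}
\emph{The restrictions hold without assuming self-similarity, and all the optimal values and exponents are attained by self-similar families. A single family attains (i) and (ii), and it renormalizes through exactly minimum box coverings.}
\medskip

Section~2 introduces the lattices and derives their degree distribution, self-similarity and fractality. Sections~3, 4 and 5 treat the APL, intentional attacks and synchronization, each with a comparison to $H(q,t)$. Section~6 concludes. Two longer derivations are given in the appendices.

\section{Hierarchical lattices with an expander core}

The lattices grow by inverse renormalization, as in~\cite{SHM06}. Each consists of a core and of tails of all lengths. The core contains the expander of Margulis, Gabber and Galil~\cite{GG,HLW}. The tails are chains of cliques. They are modelled on antitrees, which are known to combine polynomial growth with a spectral gap~\cite{KLW,HKW}.

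\subsection{Construction of the lattice}

Put $d_k=d/(\gamma-1)$. The thickness of the tails is controlled by a parameter
\begin{equation}
0\leq\alpha\leq\alpha_0=\min\{2,(d-1)/\gamma\}.
\end{equation}
Note that $\sigma_0=(2-\alpha_0)/d$. Since $\gamma>2$ and $d>1$, we have
\begin{equation}\label{ineq}
\alpha<d/2,\qquad \alpha<d_k<d,\qquad 1+\alpha<d .
\end{equation}
Let $b\geq6$ be a large even integer. To allow arbitrary real exponents, define the positive integers
\begin{equation}
[x]_n=2^{\lfloor nx\log_2b\rfloor-\lfloor(n-1)x\log_2b\rfloor}\qquad(x\geq0,\ n\geq1).
\end{equation}
The product of $[x]_n$ over $i$ consecutive values of $n$ is within a factor $2$ of $b^{xi}$.

Let $m_n=[d/2]_n$. The $n$th alphabet is $A_n=\{0,\dots,m_n-1\}^2$, with two special letters $o=(0,0)$ and $\star=(1,1)$. Choose a set $U_n\subset A_n\setminus\{o,\star\}$ of $[d_k]_n$ letters, and put $V_n=\{2,\dots,[\alpha]_n+1\}$. By (\ref{ineq}), for large $b$ the sets $U_n$ exist and $V_n^2\subset A_n$.

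\emph{Core.} The core nodes of $G_t$ are the words in $A_1\times\dots\times A_t$. Their number is $Q_t\asymp b^{dt}$. There are three kinds of core links. Loops are discarded and repeated links are merged.
\begin{itemize}
\item \emph{Expander links.} Read the first and the second coordinates of the letters as the digits of two integers $X$ and $Y$ modulo $m_1\cdots m_t$, most significant digit first. Join $(X,Y)$ to $(X+2Y+e,Y)$ and to $(X,Y+2X+e)$ for $e\in\{0,1,2\}$. Each node has at most $12$ such links.
\item \emph{Tree links.} Join each word other than $o^t$ to the word obtained by changing its last letter different from $o$ into $o$.
\item \emph{Hub links.} For each word $x$ of length $\tau<t$, join $xo^{t-\tau}$ to $x\star u$ for all $u\in U_{\tau+2}\times\dots\times U_t$.
\end{itemize}
Here and below, an empty product of sets consists of the empty word.

\emph{Tails.} Each word $x$ of length $\tau<t$, including the empty word, has a tail of \emph{age} $i=t-\tau$. The nodes of this tail are the triples $(x,r,y)$ with
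\begin{equation}
1\leq r\leq L_i=b^i/2,\qquad y\in V_{\tau+2}\times\dots\times V_t .
\end{equation}
We call $r$ the depth, and give core nodes depth $0$. Each layer of constant depth has $\kappa\asymp b^{\alpha i}$ nodes. Two nodes of the tail are linked if their depths differ by at most one.

The node $(x,1,y)$ is also linked to the $\kappa$ core words
\begin{equation}
x\star(y_{\tau+2},z_{\tau+2})\cdots(y_t,z_t),\qquad z\in V_{\tau+2}\times\dots\times V_t .
\end{equation}
Thus a tail has $\kappa^2$ \emph{anchors} in the core. An anchor determines $x$ through the position of its last $\star$, and then determines $y$. Hence each core node has at most one link to a tail. For $\alpha=0$ the tails are paths.

There are $Q_{t-i}\leq4b^{-di}Q_t$ tails of age $i$, and together they contain at most
\begin{equation}\label{mass}
4Q_t\,b^{(1+\alpha-d)i}
\end{equation}
nodes. Given $0<\varepsilon\leq1$, we may therefore take $b$ so large that the order $N_t$ of $G_t$ satisfies
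\begin{equation}\label{order}
Q_t\leq N_t\leq(1+\varepsilon)Q_t .
\end{equation}

We use the following theorem~\cite[Construction 8.1 and Theorem 8.2]{HLW}. For every modulus, the $8$-regular multigraph defined by the expander links with $e\in\{0,1\}$ has second adjacency eigenvalue at most $5\sqrt2$. For a real function $f$ on the nodes, let $\mathcal E(f)$ be the sum of $(f(x)-f(y))^2$ over all links $xy$. Let $\mathcal E_0(f)$ be the same sum over expander links, and let $\bar f$ be the mean of $f$ on the core. Link multiplicities in the multigraph are at most $8$, and $8/(8-5\sqrt2)<9$. Therefore
\begin{equation}\label{GG}
\sum_{x\in{\rm core}}(f(x)-\bar f)^2\leq9\,\mathcal E_0(f).
\end{equation}

\subsection{Degree distribution}

Consider a core word that ends in exactly $h$ letters $o$. It has $O(1+h)$ expander, tree and anchor links. It is of the form $x\star u$ for at most one hub link. For each $1\leq i\leq h$ it is of the form $xo^i$ for $\asymp b^{d_ki}$ hub links. Its degree is thus
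\begin{equation}\label{degree}
k\asymp b^{d_kh}.
\end{equation}
The number of words with $h\geq i$ is $Q_{t-i}\asymp Nb^{-di}$, and $d/d_k=\gamma-1$. So the core has largest degree $\asymp N^{1/(\gamma-1)}$ and contains $\asymp Nk^{1-\gamma}$ nodes of degree at least $k$.

Nodes in tails of age $i$ have degree at most $3\kappa\lesssim b^{\alpha i}$, which is $\lesssim b^{d_kt}$. For $\alpha=0$ these degrees are bounded. For $\alpha>0$, the condition $\alpha\leq(d-1)/\gamma$ gives $1+\alpha-d\leq\alpha(1-\gamma)$. By (\ref{mass}), the number of tail nodes of degree at least $k$ is then at most of order
\begin{equation}
N\sum_{i:\;b^{\alpha i}\gtrsim k}b^{\alpha(1-\gamma)i}\lesssim Nk^{1-\gamma}.
\end{equation}
Hence $G_t$ is scale-free with exponent $\gamma$.

\subsection{Self-similarity}

Write $w^-$ for a word $w$ without its last letter. Define $\pi:G_t\to G_{t-1}$ as follows. A core word $w$ goes to $w^-$. A tail of age $1$ goes entirely to its word $x$. In an older tail, $(x,r,y)$ goes to $(x,\lceil r/b\rceil,y^-)$.

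We claim that contracting the fibers of $\pi$ gives exactly $G_{t-1}$. For tree, hub, tail and anchor links, the definitions show that each link either collapses or maps to a link of the same kind, and that every link of $G_{t-1}$ is obtained.

For an expander link, write $X=m_tX'+X_0$ and $Y=m_tY'+Y_0$ with $0\leq X_0,Y_0<m_t$. Then
\begin{equation}
\left\lfloor\frac{X+2Y+e}{m_t}\right\rfloor=X'+2Y'+e',\qquad e'=\left\lfloor\frac{X_0+2Y_0+e}{m_t}\right\rfloor .
\end{equation}
We always have $e'\in\{0,1,2\}$. These three values occur for $(X_0,Y_0,e)=(0,0,0)$, $(m_t-1,0,1)$ and $(m_t-1,m_t-1,2)$, respectively. The second coordinate is treated in the same way, and the claim follows.

Thus the fibers of $\pi^j$ contract to $G_{t-j}$. We now show that they are connected boxes of size $\ell=b^j$.

The fiber of a tail node consists of equally labelled parts of $b^j$ consecutive layers. It is connected and has diameter less than $b^j$.

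The fiber of a core word $w$ consists of the core words extending $w$, one tail of age $j$, and some younger tails. A node of depth $r$ in this fiber reaches $wo^j$ within the fiber by $r$ steps down its tail and at most $j$ tree links. The diameter is therefore at most
\begin{equation}
b^j/2+b^{j-1}/2+2j<b^j .
\end{equation}

For $j<t$, let $k_B$ be the degree of $w$ in $G_{t-j}$, and let $k_{\rm hub}$ be the largest degree in its fiber. By (\ref{degree}) and $\alpha<d_k$, the latter has the order of the degree of $wo^j$. Hence every core box obeys the scaling $k_B\asymp\ell^{-d_k}k_{\rm hub}$ of~\cite{SHM05}, with $\gamma=1+d/d_k$.

\subsection{Fractality}

The fibers give $N_B(b^j)\leq N_{t-j}$. For a lower bound we select witness nodes, no two of which fit in one box, as in~\cite{KMS}. Let $\ell=b^j$ with $1\leq j\leq t$. In each tail of age $j$ choose one node of depth $\ell/2$. In each tail of age $i>j$ choose one node at each of the depths $\ell,2\ell,\dots,L_i$.

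Depth changes by at most one along a link, and a path between different tails passes through the core. So any two witnesses are at distance at least $\ell$. Counting them gives
\begin{equation}\label{boxes}
Q_{t-j}+\sum_{i=j+1}^tQ_{t-i}L_{i-j}\leq N_B(b^j)\leq N_{t-j}.
\end{equation}
For $\alpha=0$ the left side equals $N_{t-j}$, so \emph{the fibers form a minimum covering at every scale $b^j$}. For any $\alpha$, (\ref{order}) shows that their number is within a factor $1+\varepsilon$ of the minimum.

The case $j=t$ gives $D<b^t$. Since $N_B$ is nonincreasing, (\ref{boxes}) implies (\ref{fractal}). The lattices are therefore scale-free, self-similar and fractal of dimension $d$.

\section{Small-world property}

We begin with an elementary bound, of the type studied by Plesn\'\i k~\cite{Pl}. In any network, take a shortest path $v_0,\dots,v_D$ realizing the diameter. Every node $x$ satisfies
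\begin{equation}
\sum_{i=0}^D{\rm dist}(x,v_i)\geq\frac12\sum_{i=0}^D{\rm dist}(v_i,v_{D-i})\geq\frac{D^2}{4}.
\end{equation}
Summing over $x$ gives $\bar d\geq D^2/(4N)$. For a fractal this reads
\begin{equation}\label{apllow}
\bar d\gtrsim N^{2/d-1},
\end{equation}
which excludes the small-world property when $d<2$.

In $G_t$, a node of depth $r$ is within distance $r+t$ of $o^t$. By (\ref{mass}),
\begin{equation}
\bar d\lesssim t+\sum_{i=1}^tb^{(2+\alpha-d)i}.
\end{equation}
On the other hand, the outer half of the oldest tail has $\asymp b^{(1+\alpha)t}$ nodes, each at distance at least $b^t/4$ from the core. This gives $\bar d\gtrsim b^{(2+\alpha-d)t}$. Thus
\begin{equation}\label{apl}
\bar d\lesssim\ln N\quad(\alpha\leq d-2),\qquad \bar d\asymp N^{(2+\alpha-d)/d}\quad(\alpha>d-2).
\end{equation}
The choice $\alpha=0$ proves statement (i).

This coexistence cannot be obtained by adding shortcuts to $H(q,t)$ while keeping its dimension $d=\log_2(2q)$. Add any links and at most one node, which includes the small-world lattices of~\cite{ZZZ}. For $8\leq\ell\leq D+1$, the resulting network satisfies
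\begin{equation}\label{shortcuts}
N_B(\ell)\lesssim1+\frac{\bar d}{\ell}\,N\ell^{-d}.
\end{equation}
To see this, choose a node $x$ whose mean distance to the others is at most $\bar d$. The nodes closer to $x$ than $\ell/2$ form one box. Choose $j$ with $\ell/8<2^j\leq\ell/4$. Each remaining node of $H(q,t)$ lies in a copy of $H(q,j)$. This copy has diameter at most $2^j$, so it is a box, and all its nodes are at distance at least $\ell/4$ from $x$. At most $4N\bar d/\ell$ nodes are that far from $x$, and the copies have disjoint interiors of $\asymp\ell^d$ nodes. This proves (\ref{shortcuts}). The original scaling is therefore lost at lengths much larger than $\bar d$.

\section{Robustness to intentional attacks}

We first show that, for any choice of the removed nodes, the lattices satisfy
\begin{equation}\label{robust}
1-s(p)\lesssim p^{1-1/(d-\alpha)}.
\end{equation}
We may assume that $p$ is small. Remove a set $S$ with $|S|\leq pN$, and consider the components of what remains of the core under its expander links.

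Let $W$ be a union of such components with $|W|\leq Q_t/2$. Applying (\ref{GG}) to the indicator of $W$ shows that at least $|W|/18$ expander links leave $W$. They all end in $S$, so $|W|\leq216|S|$, which is less than $Q_t/8$ for small $p$.

If no component had more than $Q_t/2$ nodes, then each would have fewer than $Q_t/8$. Adding them one at a time would produce a union of size between $Q_t/8$ and $Q_t/4$, a contradiction. So there is a component with more than $Q_t/2$ nodes, and the set $Z$ of core nodes outside it has $|Z|\leq217|S|$.

Call a tail of width $\kappa$ \emph{damaged} if at least $\kappa/2$ of its nodes are in $S$, or at least $\kappa^2/2$ of its anchors are in $Z$. In an undamaged tail every layer keeps a node, so the survivors are connected. The survivors of its first layer have more than $\kappa^2/2$ anchors, so one of these anchors lies in the large component.

The tails and their anchor sets are disjoint. The widths of the damaged tails therefore add up to at most $2(|S|+|Z|)\lesssim pN$. Hence the damaged tails of length at most $\ell$ contain $\lesssim\ell pN$ nodes. By (\ref{mass}), all tails longer than $\ell$ together contain $\lesssim N\ell^{1+\alpha-d}$ nodes. Taking $\ell=p^{-1/(d-\alpha)}$ gives (\ref{robust}).

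Next we show that no fractal improves on the exponent obtained at $\alpha=0$, using the standard ball-growing argument~\cite{LR}. Fix a small $p$, put $\ell=\lceil p^{-1/d}\rceil$, and let $N$ be large. Take a maximal set of nodes at mutual distances greater than $4\ell$. Its size is
\begin{equation}
J\geq N_B(8\ell+1)\gtrsim pN .
\end{equation}
The balls of radius $2\ell$ about these nodes are disjoint, so at least half of them contain $\lesssim\ell^d$ nodes.

In such a ball, let $M(r)$ count the nodes within distance $r$ of the center. Since $M(2\ell)/M(\ell)\lesssim\ell^d$, some $r$ with $\ell\leq r<2\ell$ satisfies
\begin{equation}
M(r+1)-M(r)\lesssim\frac{\ln\ell}{\ell}\,M(r).
\end{equation}
Removing the sphere of radius $r+1$ isolates a piece of $M(r)\geq\ell$ nodes. We do this in one ball after another while the budget $pN$ allows.

If all these balls are treated, the pieces contain at least $J\ell/2\gtrsim pN\ell$ nodes. Otherwise more than $pN/2$ nodes have been removed, because each sphere has only $O(1/p)$ nodes. The pieces then contain $\gtrsim pN\ell/\ln\ell$ nodes. Each piece has size $O(1/p)$, so the largest cluster either avoids them all or has size $O(1/p)$ itself. In every case
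\begin{equation}
1-s(p)\gtrsim\frac{p^{1-1/d}}{\ln(1/p)},
\end{equation}
which completes statement (ii).

The diamond lattices are far from this optimum. The $\asymp(2q)^j$ nodes created up to step $j$ are those of largest degree, and removing them leaves pieces of $\asymp(2q)^{t-j}$ nodes. An attack on a fixed fraction $p$ of the nodes, in order of degree, thus leaves only clusters of size $O(1/p)$. The attack threshold of $H(q,t)$ tends to zero as $t$ grows, so the positive value reported in~\cite{ZZZ} is a finite-size effect.

\section{Synchronization}

In the master stability approach~\cite{BP}, identical oscillators on a network can be synchronized when $R$ is below a constant determined by their dynamics. The standard bounds $k_{\max}\leq\lambda_N\leq2k_{\max}$ give, for scale-free networks,
\begin{equation}\label{ratio}
R\asymp N^{1/(\gamma-1)}/\lambda_2 .
\end{equation}
We study $\lambda_2$ through its variational characterization: it is the largest number such that
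\begin{equation}\label{var}
\lambda_2\min_c\sum_x(f(x)-c)^2\leq\mathcal E(f)\qquad\hbox{for all }f .
\end{equation}
If $f$ vanishes on at least half of the nodes, the Cauchy-Schwarz inequality gives
\begin{equation}\label{half}
\lambda_2\sum_xf(x)^2\leq2\,\mathcal E(f).
\end{equation}

\subsection{Limits on the spectral gap}

In Appendix A we prove that every family with $P_{\rm cum}(k)\lesssim k^{1-\gamma}$, fractal or not, satisfies
\begin{equation}\label{gapbound}
\lambda_2\lesssim\min\left\{1,\ \frac{(N/D)^{1/\gamma}}{D^2},\ \frac{N\bar d}{D^4}\right\}.
\end{equation}
The second term replaces the factor $k_{\max}\ln^2N$ in the bound of~\cite{AM} by $(N/D)^{1/\gamma}$. The second and third terms both refine the bound $N/D^3$ of~\cite{CLW}. For a fractal we obtain
\begin{equation}\label{gapfractal}
\lambda_2\lesssim N^{-\sigma_0},\qquad \lambda_2\lesssim\bar d\,N^{1-4/d}.
\end{equation}

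\subsection{Eigenratio of the lattices}

We now show that $G_t$ has
\begin{equation}\label{gap}
\lambda_2\asymp N^{-(2-\alpha)/d}.
\end{equation}
For the upper bound, let $f$ equal the depth on the oldest tail and zero elsewhere. If this tail has length $L$ and width $\kappa$, then $\mathcal E(f)=L\kappa^2$ and $\sum f^2\geq\kappa L^3/3$. By (\ref{half}), $\lambda_2\lesssim\kappa/L^2\asymp b^{(\alpha-2)t}$.

For the lower bound, take any $f$ and any tail $T$, of length $L$ and width $\kappa$. Let $g_r$ be the mean of $f$ on layer $r$, and let $g_0$ be its mean on the anchors. Let $\mathcal E_T$ be the part of $\mathcal E(f)$ carried by links with an end in $T$.

For each $r\geq1$, the difference $g_r-g_{r-1}$ is the mean increment of $f$ along the $\kappa^2$ links between the two layers. The Cauchy-Schwarz inequality therefore gives
\begin{equation}
(g_r-g_0)^2\leq\frac{L\,\mathcal E_T}{\kappa^2},\qquad (g_0-\bar f)^2\leq\frac1{\kappa^2}\sum_{\rm anchors}(f-\bar f)^2 .
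\end{equation}
Each layer is a clique, so the sum of $(f-g_r)^2$ over layer $r$ is $1/\kappa$ times the part of $\mathcal E(f)$ inside that layer. Adding these three contributions over the $L\kappa$ nodes of $T$, we find
\begin{equation}
\sum_T(f-\bar f)^2\leq3\left(1+\frac{L^2}{\kappa}\right)\mathcal E_T+\frac{3L}{\kappa}\sum_{\rm anchors}(f-\bar f)^2 .
\end{equation}
Since $\alpha\leq2$, every tail has $L^2/\kappa\lesssim b^{(2-\alpha)t}$. The anchor sets are disjoint, so summing over the tails and using (\ref{GG}) yields
\begin{equation}\label{poincare}
\sum_{x\in G_t}(f(x)-\bar f)^2\lesssim N^{(2-\alpha)/d}\,\mathcal E(f).
\end{equation}
This proves (\ref{gap}). With $\alpha=\alpha_0$, equations (\ref{ratio}), (\ref{gapfractal}) and (\ref{gap}) give statement (iii).

For $d\geq2\gamma+1$ the lattice with $\alpha=2$ is simultaneously self-similar, fractal, scale-free, small-world and robust. It also has $R\asymp k_{\max}$, the least order possible for its degrees. BA networks with at least two links per new node reach the same order because they are expanders~\cite{MPS}.

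For comparison, let $f$ be the distance from one initial node of $H(q,t)$. Then $\mathcal E(f)=(2q)^t\asymp N$. A copy of $H(q,t-2)$ at this node has $f\leq2^{t-2}$, and a copy at the other initial node has $f\geq3\cdot2^{t-2}$. Each contains a fixed fraction of the nodes. It follows that $\bar d\asymp2^t\asymp N^{1/d}$ for every $q$, as conjectured in~\cite{ZZZ}, and that $\lambda_2\lesssim4^{-t}$. Hence $R\gtrsim N^{1+1/d}$. We claim no novelty for these simple estimates.

The suggestion of~\cite{ZZZ} can now be decided. For the exponents $\gamma=3$ and $d=2$ of $H(2,t)$, fractality does force poor synchronization. Every such network has $R\gtrsim N^{4/3}$, against $N^{1/2}$ for BA networks. For $H(q,t)$ in general, the condition $d\geq2\gamma+1$ reads $\log_2q\geq2+\sqrt6$, that is, $q\geq22$. For these $q$ there are self-similar fractals with the same $\gamma$ and $d$ as $H(q,t)$ whose eigenratio has the least possible order.

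\subsection{Average path length versus synchronizability}

Suppose that $\bar d=N^{a+o(1)}$ and $\lambda_2=N^{-\sigma+o(1)}$. Condition (\ref{poly1}) follows from (\ref{apllow}) and $1\leq\bar d\leq D$. Equation (\ref{gapfractal}) gives $\sigma\geq\sigma_0$ and $\sigma\geq4/d-1-a$.

The other two conditions come from classical results. Mohar's inequality $\bar d\geq2/((N-1)\lambda_2)$~\cite{Mo} gives $\sigma\leq1+a$. By Bourgain's theorem~\cite{Bo}, there is a map $\phi$ of the nodes into Euclidean space with
\begin{equation}
\frac{{\rm dist}(x,y)}{\ln N}\lesssim|\phi(x)-\phi(y)|\leq{\rm dist}(x,y).
\end{equation}
Following~\cite{LLR}, we apply (\ref{var}) to each coordinate of $\phi$. There are $O(N)$ links, so
\begin{equation}
N\gtrsim\frac{\lambda_2}{N}\sum_{x,y}|\phi(x)-\phi(y)|^2\gtrsim\frac{\lambda_2N\bar d^{\,2}}{\ln^2N}.
\end{equation}
Hence $\sigma\geq2a$. Appendix B realizes every point of the polygon (\ref{poly1})--(\ref{poly2}), which completes statement (iv).

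It was observed in~\cite{ZZZ} that a smaller APL need not improve synchronization. For fractals of low dimension the two aims are in fact incompatible. By (\ref{gapfractal}), a network with the optimal gap has $\bar d\gtrsim N^{(2+\alpha_0-d)/d}$. Together with (\ref{apl}), this shows that the least eigenratio is attained by a small world if and only if $\alpha_0\leq d-2$, that is,
\begin{equation}
d\geq2+\frac1{\gamma-1}.
\end{equation}

\section{Conclusions}

We have found three sharp thresholds for the box dimension of a scale-free network. From $d_B=2$ on, a fractal can be a small world. From $d_B=2+1/(\gamma-1)$ on, it can be a small world and also have the least eigenratio among fractals with its exponents. From $d_B=2\gamma+1$ on, fractality imposes no cost on the order of the eigenratio. In every dimension $d_B>1$, a fractal can withstand all attacks on a small fixed fraction of its nodes. Explicit self-similar lattices attain each of these limits.

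Some qualifications should be kept in mind. At large lengths, the box count of our lattices is enforced by a small fraction of the nodes. This is unavoidable in a small world, where a single box of size $\ell$ contains all but a fraction $O(\bar d/\ell)$ of the network. Self-similarity refers to the nested coverings that we specified, and other coverings may renormalize differently. We have not optimized constants, statement (ii) leaves a logarithmic gap, and statement (iv) concerns exponents only. It would be interesting to learn whether a simple random growth rule can approach the same limits.

\appendix

\section{Derivation of the bounds on the spectral gap}

We prove (\ref{gapbound}). The degree hypothesis implies that the $i$th largest degree is $\lesssim(N/i)^{1/(\gamma-1)}$. Since $\gamma>2$, any set of at most $2K$ nodes, with $K\leq N$, has total degree
\begin{equation}\label{volume}
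\lesssim K(N/K)^{1/(\gamma-1)}.
\end{equation}
In particular the mean degree is bounded. Applying (\ref{half}) to the indicator of a node of least degree gives $\lambda_2\lesssim1$.

Take two nodes at distance $D$, and the two disjoint balls of radius $\rho=\lfloor D/4\rfloor$ about them. Let $v$ be the center of the smaller ball, and let $M$ be the size of that ball. Every node is at distance at least $D/2$ from one of the centers, and hence at least $D/4$ from all of the corresponding ball. Therefore
\begin{equation}\label{small}
M\leq N/2,\qquad M\leq4N\bar d/D .
\end{equation}

Let $\nu_i$ be the number of nodes at distance $i$ from $v$, and put $M(r)=\nu_0+\dots+\nu_r$. For $K=1,2,4,\dots$ with $K\leq M$, define
\begin{equation}
I_K=\{0\leq r\leq\rho:\ K\leq M(r)<2K\}.
\end{equation}
These sets are intervals of integers that partition $\{0,\dots,\rho\}$. We claim that
\begin{equation}\label{interval}
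|I_K|\lesssim\min\left\{\left(\frac K{\lambda_2}\right)^{1/3},\ \frac{(N/K)^{1/(2\gamma-2)}}{\lambda_2^{1/2}}\right\}.
\end{equation}
If $|I_K|\leq1$, this follows from $\lambda_2\lesssim1$ and $1\leq K\leq N$.

Otherwise write $I_K=\{r,\dots,r+w\}$ with $w\geq1$. We use two test functions that depend only on the distance from $v$. Both equal $1$ up to distance $r$ and vanish from distance $r+w$ on. Thus $\sum f^2\geq K$, and (\ref{half}) applies by (\ref{small}).

The first function decreases linearly. All links along which it changes lie in a ball of fewer than $2K$ nodes, so (\ref{volume}) gives
\begin{equation}
\lambda_2\lesssim(N/K)^{1/(\gamma-1)}/w^2 .
\end{equation}

For the second function, note that
\begin{equation}
\sum_{i=r}^{r+w-1}(\nu_i+\nu_{i+1})\leq4K .
\end{equation}
Hence the number $h$ of these indices with $\nu_i+\nu_{i+1}\leq8K/w$ is at least $w/2$. For each such index, at most $\nu_i\nu_{i+1}\leq16K^2/w^2$ links join the two spheres, because the graph is simple. Let $f$ drop by $1/h$ at each of these indices and stay constant at the others. Then
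\begin{equation}
\mathcal E(f)\leq\frac{16K^2}{hw^2}\leq\frac{32K^2}{w^3},
\end{equation}
and so $\lambda_2\leq64K/w^3$. This proves (\ref{interval}).

We have $\sum_K|I_K|=\rho+1>D/4$. Summing the first bound of (\ref{interval}) over all $K\leq M$ gives $D\lesssim(M/\lambda_2)^{1/3}$. With (\ref{small}), this yields $\lambda_2\lesssim N\bar d/D^4$.

Finally, put $\theta=(N/D)^{1/\gamma}$, so that $N/(D\theta)=\theta^{\gamma-1}$. Use the first bound of (\ref{interval}) for $K\leq D\theta$ and the second for $K>D\theta$. Both sums are geometric, and we obtain
\begin{equation}
D\lesssim\left(\frac{D\theta}{\lambda_2}\right)^{1/3}+\left(\frac{\theta}{\lambda_2}\right)^{1/2}.
\end{equation}
Whichever term is larger, $\lambda_2\lesssim\theta/D^2$. This completes the proof of (\ref{gapbound}).

\section{Realization of all admissible exponents}

Let $(a,\sigma)$ satisfy (\ref{poly1}) and (\ref{poly2}), and put
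\begin{equation}
\alpha=\max\{0,2-d\sigma\},\qquad \xi=da,\qquad \eta=d(1+a-\sigma).
\end{equation}
The conditions give $\alpha\leq\alpha_0$ and
\begin{equation}\label{cond}
(2-\alpha)/d\leq\sigma,\qquad (2+\alpha-d)/d\leq a .
\end{equation}
They also give $0\leq\xi\leq1$, $\eta\geq0$ and $\xi+\eta\leq d$.

\emph{Construction.} Let $W_n=\{0,\dots,[\eta/2]_n-1\}^2$. Then $W_n=A_n$ if $\eta=d$, and $W_n\subset A_n$ for large $b$ if $\eta<d$. Put $\Lambda=[\xi]_1\cdots[\xi]_t$.

Take two copies of $G_t$. For each $y\in W_1\times\dots\times W_t$, join the word $y$ of the first copy to the same word $y'$ of the second by a path with inner nodes $(1,y),\dots,(\Lambda,y)$. For each $r$, also connect the nodes $(r,y)$ among themselves by the rule for tree links. We call the added part the bridge.

If $P$ is the number of paths, then $P\Lambda\lesssim b^{(\xi+\eta)t}\leq b^{dt}$. The whole network therefore has $N\asymp b^{dt}$ nodes, and
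\begin{equation}
\Lambda\asymp N^a,\qquad P\asymp N^{1+a-\sigma}.
\end{equation}

\emph{Degrees.} Each core node gains at most one link. If $\eta=0$, the bridge nodes have degree two. If $\eta>0$, a bridge node whose word ends in exactly $h$ letters $o$ has degree $O(1+h)$, and the fraction of bridge nodes with $h\geq i$ is $O(b^{-\eta i})$. These degrees have an exponentially decaying distribution and are $O(\ln N)$. So the network is scale-free with exponent $\gamma$.

\emph{Self-similarity and fractality.} Extend $\pi$ by sending $(r,y)$ to $(\lceil r/[\xi]_t\rceil,y^-)$. Each new link collapses or maps to a link of the same kind, and all links of the previous generation are obtained. In the bridge, the fibers of $\pi^j$ are connected and have diameter at most $2b^{\xi j}+2j<3b^j$.

Thus the fibers are $\asymp b^{d(t-j)}$ boxes of size $3b^j$, and they contract to generation $t-j$. The witnesses of section~2.4 remain at mutual distances at least $b^j$, because tails are still attached only to the core. Also $D\asymp b^t$. Hence the family is fractal of dimension $d$ and self-similar.

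\emph{Average path length.} A fixed fraction of the pairs of nodes lie in different copies, at distance greater than $\Lambda$. With (\ref{apl}) and (\ref{cond}), this gives
\begin{equation}
N^a\lesssim\bar d\lesssim N^a+\ln N .
\end{equation}

\emph{Spectral gap.} Let $f$ equal $0$ on the first copy, $1$ on the second, and $r/(\Lambda+1)$ at $(r,y)$. Then (\ref{var}) gives $\lambda_2\lesssim P/(\Lambda N)\asymp N^{-\sigma}$.

Conversely, take any $f$, with means $\bar f$ and $\bar f'$ on the two cores. Let $\mathcal E_y$ be the part of $\mathcal E(f)$ on the path $y$. Averaging over the paths and using (\ref{GG}), we obtain
\begin{eqnarray}
(\bar f-\bar f')^2&\leq&\frac3P\sum_y\left[(f(y)-\bar f)^2+(\Lambda+1)\mathcal E_y+(f(y')-\bar f')^2\right]\nonumber\\
&\lesssim&\frac{\Lambda}{P}\,\mathcal E(f).
\end{eqnarray}
On the bridge, in the same way,
\begin{equation}
\sum_{r,y}(f(r,y)-\bar f)^2\leq2\Lambda\sum_y\left[(f(y)-\bar f)^2+\Lambda\mathcal E_y\right]\lesssim\Lambda^2\mathcal E(f).
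\end{equation}
Applying (\ref{poincare}) to each copy and adding the contributions gives
\begin{equation}
\sum_x(f(x)-\bar f)^2\lesssim\left(N^{(2-\alpha)/d}+\frac{N\Lambda}{P}+\Lambda^2\right)\mathcal E(f)\lesssim N^\sigma\mathcal E(f),
\end{equation}
where we used (\ref{cond}) and $\sigma\geq2a$. Therefore $\lambda_2\asymp N^{-\sigma}$, and $R\asymp N^{1/(\gamma-1)+\sigma}$ by (\ref{ratio}).

\end{document}
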